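\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large \bf A sharp affine cylinder theorem

\vspace*{1mm}

and the structure of its exceptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{3mm}

{\footnotesize
\textbf{Abstract.} Let $X$ be a complete $n$-dimensional submanifold
of a complex affine space whose Gauss map has rank $r<n$, and let
$l=n-r$. We determine exactly which second fundamental forms force $X$
to be a cylinder: they are the forms without a nonzero nilpotent
symmetrizer. With no hypothesis on the second fundamental form, we prove
that a closed $X$ is either a cylinder or is swept out by
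$(l+1)$-dimensional rational normal scrolls of degree at most
$\max\{1,(r-1)/2\}$ which contain its plane generators. For $r\le4$
these scrolls are planes, and a statement of this kind was known only in
that range. In general they cannot be replaced by planes: for every
$r\ge8$ there is a smooth noncylindrical algebraic hypersurface of
constant rank $r$ which contains no $(l+1)$-plane at all.
}

\vspace*{5mm}

\textbf{1. The affine cylinder theorem.}
Hartman and Nirenberg \cite{HN} showed that a complete flat hypersurface
of a Euclidean space is a cylinder over a curve. The complex counterpart,
for a Gauss map of rank one, is due to Abe \cite{Ab}. In rank two the
conclusion fails, as Bourgain's cubic hypersurface in $\C^4$ shows (see
\cite{W}). Akivis and Goldberg \cite{AG1} recovered it in higher rank
under an additional hypothesis. Their result is as follows.

\smallskip\noindent
\textit{A complete connected submanifold $X^n\subset A^N(\C)$, $N-n\ge2$,
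of constant rank $r$, $2\le r\le n-1$, is a cylinder with
$(n-r)$-dimensional generators, provided that two of its second
fundamental forms span a regular pencil with $r$ distinct eigenvalues.}
\smallskip

This leaves two questions. Which second fundamental forms force $X$ to
be a cylinder? And what can be said about $X$ when it is not one?

The second question has been studied mainly in low rank. For $r=2$, a
noncylindrical $X$ is ruled by $(n-1)$-planes; this goes back to Vitter
(see \cite{WZ}) and to Dajczer and Rodr\'{\i}guez \cite{DR}. Wu and Zheng
\cite{WZ} proved that $X$ is a union of cylinders if $r\le4$ or $r=n-1$,
and gave a counterexample to the general statement in rank five.
Piontkowski refined their theorem in \cite{P1}. In \cite{P2} he showed
that a smooth noncylindrical algebraic $X$ of rank $r\le4$ is uniruled by
linear spaces larger than the fibers of its Gauss map. The results for
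$r\le4$ rest on the description of linear systems of nilpotent matrices
of small order.

\smallskip
\textbf{2. A sharp cylinder theorem and a theorem on scrolls.}
Let $X\subset A^N(\C)$ be a connected complex submanifold of dimension
$n$, and let $\gamma(x)=T_xX$ be its Gauss map. The \emph{rank} $r$ of
$X$ is the maximal rank of $d\gamma$. We assume that $1\le r\le n-1$ and
put $l=n-r$. A point at which $d\gamma$ has rank $r$ is called
\emph{regular}. Near such a point, the fibers of $\gamma$ are open parts
of $l$-planes, the \emph{generators} of $X$.

We call $X$ \emph{complete} if it is closed in $A^N(\C)$ or if, as in
\cite{AG1}, it has constant rank and contains the whole of each
generator. In both cases every generator lies in $X$, and $\gamma$ is
constant along it. A complete $X$ is a \emph{cylinder} if its generators
are parallel; then $X=Y\times\C^l$.

At a regular point $x$ with generator $L$, the second fundamental forms
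make up a symmetric bilinear map $B:V\times V\to\C^N/T_xX$ on the
$r$-dimensional space $V=T_xX/L$. This map has no kernel. An endomorphism
$C$ of $V$ is a \emph{symmetrizer} of $B$ if
$$
B(Cv,w)=B(v,Cw)\qquad\text{for all } v,w\in V.
$$
(The name comes from the theory of homogeneous forms; see \cite{J}.) Our
first theorem answers the first question.

\begin{theorem}
{\rm (a)} If the second fundamental form of a complete submanifold $X$
has no nonzero nilpotent symmetrizer at one regular point, then $X$ is a
cylinder.

{\rm (b)} Conversely, let $B:\C^r\times\C^r\to\C^c$ be a symmetric
bilinear map without kernel which has a nonzero nilpotent symmetrizer,
and let $l\ge1$. Then there is a cubic map $\C^{r+l}\to\C^c$ whose graph
has constant rank $r$, has second fundamental form equivalent to $B$ at
every point, and is not a cylinder.
\end{theorem}

\begin{corollary}
Let $X$ be complete of rank $r\ge2$, and let $m$ be the number of linearly
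independent second fundamental forms at a regular point. Each of the
following conditions at that point implies that $X$ is a cylinder:
\begin{itemize}
\item[(i)] two of the forms span a regular pencil with distinct
eigenvalues;
\item[(ii)] $m\ge\binom r2+2$.
\end{itemize}
The bound in {\rm (ii)} is the best possible for every $r$. For $m=2$,
condition {\rm (i)} is equivalent to the hypothesis of Theorem
$1${\rm (a)}.
\end{corollary}

Thus Theorem 1 contains the theorem of Akivis and Goldberg. It is
strictly stronger. For example, the system of $2\times2$ minors of a
$2\times k$ matrix, $k\ge3$, has only scalar symmetrizers, while each of
its pencils is singular or has only multiple eigenvalues.

To answer the second question, we recall a definition. A $2\times d$
matrix of linear forms on $P^{l+d}$ is \emph{$1$-generic} if every
nontrivial linear combination of its rows has linearly independent
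entries. The locus where such a matrix has rank at most one is an
irreducible rational variety of dimension $l+1$ and degree $d$, called a
\emph{rational normal scroll} (see \cite{Ei}, \cite{EH}). Its
\emph{rulings} are the $l$-planes on which a combination of the rows
vanishes. The scroll may be a cone, but it is smooth at the general point
of each ruling. For $d=1$ it is an $(l+1)$-plane. By a scroll in
$A^N(\C)$ we mean the affine part of such a variety.

\begin{theorem}
Let $X\subset A^N(\C)$ be a closed connected submanifold of rank $r<n$
which is not a cylinder. Then for every $x$ in a dense open subset of
$X$, the generator through $x$ is a ruling of a rational normal scroll
$D\subset X$ with
$$
\dim D=l+1,\qquad
\deg D\le\max\Bigl\{1,\Bigl\lfloor\frac{r-1}{2}\Bigr\rfloor\Bigr\}.
$$
\end{theorem}

Note that the rank, the codimension and the second fundamental form are
arbitrary here, and that $X$ need not be algebraic. For $r\le4$ the
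scrolls are planes, so we recover the uniruledness theorem of
Piontkowski without classifying nilpotent matrices. We also obtain a
cylinder theorem with a global hypothesis.

\begin{corollary}
A smooth irreducible closed algebraic subvariety of $A^N(\C)$ of rank
$r<n$ whose Gauss image is not uniruled is a cylinder.
\end{corollary}

The results in low rank suggest a stronger statement, namely that a
complete noncylindrical $X$ is always a union of $(l+1)$-planes. This is
false.

\begin{theorem}
There exist smooth closed noncylindrical algebraic hypersurfaces $X$ of
the following kinds.
\begin{itemize}
\item[(a)] For all $r\ge5$ and $l\ge2$: $X$ has constant rank $r$, and no
$(l+1)$-plane in $X$ contains a generator.
\item[(b)] For all $r\ge8$ and $l\ge4$: $X$ has constant rank $r$ and
contains no $(l+1)$-plane.
\item[(c)] For every $d$: each scroll in $X$ which has a very general
generator as a ruling has degree at least $d$. For $d=3$ one can take
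$r=8$.
\end{itemize}
\end{theorem}

Hence the degree bound of Theorem 2 is attained for $2\le r\le6$ and for
$r=8$, and no bound independent of $r$ exists. We have not determined the
best bound for other $r$. Nor have we decided whether the conclusion of
(b) can occur for $r=5,6,7$.

The two facts behind Theorem 1(a), collected in Lemma 1, are well known
(see \cite{WZ}, \cite{P1}, \cite{AG2}). The point of Theorem 1 is that the
condition they lead to is also necessary. Theorem 3(a) should be regarded
as a variant of the rank five example of Wu and Zheng. The main new
results are Theorem 2 and parts (b) and (c) of Theorem 3.

\smallskip
\textbf{3. Basic equations.}
Let $X$ be complete. Put $c=N-n$, and choose affine coordinates
$(x,t,z)\in\C^r\times\C^l\times\C^c$ in which a given regular point is
the origin, its tangent space is $z=0$, and its generator is $x=z=0$.
Near the origin $X$ is a graph $z=f(x,t)$. For $y$ in a small ball of
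$\C^r$, the generator through $(y,0,f(y,0))$ is parametrized by
\begin{equation}\label{phi}
\varphi(y,t)=\bigl(y+H(y)t,\;t,\;f(y,0)+h(y)t\bigr),\qquad t\in\C^l,
\end{equation}
where $H$ and $h$ are holomorphic matrices. For $T\in\C^l$, let $C_T(y)$
be the Jacobian matrix of $y\mapsto H(y)T$. It depends linearly on $T$.
The second fundamental form at $\varphi(y,0)$ is $B(y)=f_{xx}(y,0)$.

The tangent space at $\varphi(y,t)$ is the graph of $df(y,0)$. Since it
contains the derivatives of $\varphi$ with respect to $y$, we have
\begin{equation}\label{dh}
d(hT)=f_x(y,0)\,d(HT).
\end{equation}
Differentiating the identity $f_x(y+H(y)t,t)=f_x(y,0)$, we also find
\begin{equation}\label{fxx}
f_{xx}(y+H(y)t,t)\,(I+C_t(y))=B(y).
\end{equation}

\begin{lemma}
Each $C_T(y)$ is a nilpotent symmetrizer of $B(y)$. If all the $C_T$
vanish on an open set, then $X$ is a cylinder.
\end{lemma}

{\sf Proof.} The exterior derivative of \eqref{dh} gives
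$B(v,C_Tw)=B(w,C_Tv)$.

Suppose that $(I+C_T(y))v=0$ with $v\ne0$. The derivative of $\varphi$ at
$(y,T)$ in the direction $(v,0)$ is a tangent vector of $X$ with zero $x$-
and $t$-components, so it vanishes. But
$\gamma(\varphi(y,T))=\gamma(\varphi(y,0))$ has nonzero derivative in the
direction $v$, because $B(y)$ has no kernel. This contradiction shows
that $I+C_T$ is invertible for all $T\in\C^l$. Rescaling $T$, we see that
$C_T$ is nilpotent.

If all the $C_T$ vanish on an open set, then $H$ and $h$ are locally
constant there by \eqref{dh}. So a fixed $l$-dimensional vector space
lies in the kernel of the second fundamental form on an open subset of
$X$, and by analyticity on all of $X$. Hence all generators are parallel.
\qed

\smallskip
Now let $(y_0,T)$ be a point at which $\rho=\rank C_T(y)$ is maximal. Let
$M$ be the local fiber through $y_0$ of the map $y\mapsto H(y)T$; its
tangent spaces are $\ker C_T$. Denote by $E(y)$ the subspace of
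$T_{\varphi(y,0)}X$ spanned by the directions of the generator and by the
tangent vectors lying over $\im C_T(y)\times\{0\}$. It has dimension
$l+\rho$ and projects injectively to the $(x,t)$-space.

\begin{lemma}
The space $E(y)$ is constant along $M$.
\end{lemma}

{\sf Proof.} Put $\omega(y,T')=(H(y)T',T',h(y)T')$. By \eqref{dh}, the
image of $d\omega$ at $(y,T)$ is $E(y)$, and $\omega$ is constant on
$M\times\{T\}$. By maximality, $d\omega$ has constant rank near
$(y_0,T)$. By the rank theorem, its image is the tangent space of a fixed
submanifold at the point $\omega(y,T)$. \qed

\smallskip
\textbf{4. Sufficient conditions for $\boldsymbol{X}$ to contain larger
planes.}
From here until the end of Section 5, $X$ is closed and is not a cylinder.
If an open part of an irreducible algebraic variety lies in $X$, then the
whole variety does. In two cases the scrolls of Theorem 2 can be taken to
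be planes.

\begin{lemma}
Suppose that one of the following holds for all $y$:
\begin{itemize}
\item[(i)] $\det(\mu\cdot B(y))=0$ for all $\mu\in\C^c$;
\item[(ii)] $C_T(y)^2=0$ for all $T\in\C^l$.
\end{itemize}
Then the generator through any point of a dense open subset of a
neighborhood of the origin lies in an $(l+1)$-plane contained in $X$.
\end{lemma}

{\sf Proof.} (i) By \eqref{fxx}, the Hessian of each function $\mu\cdot f$
has corank greater than $l$. Choose $\mu$, and consider the dense open
set of points where this corank takes its least possible value. There the
kernels of the Hessian are tangent to a foliation by open parts of affine
subspaces, by the linearity of the fibers of the Gauss map of the graph
of $\mu\cdot f$.

Let $A$ have maximal rank in a linear space of symmetric matrices, and
let $A'$ belong to this space. Then $A'$ vanishes on
$\ker A\times\ker A$. Indeed, $a\in\ker A$ extends to a holomorphic
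family $a_\tau\in\ker(A+\tau A')$, and $\tau A'(a_\tau,a')=0$ for
$a'\in\ker A$. It follows that every component of $f$ is affine on the
leaves of our foliation. The graph of $f$ over a leaf is thus an open
part of a plane of dimension greater than $l$ which contains the
generator.

(ii) Take $(y_0,T)$ as in Lemma 2. By Lemma 1, $\rho\ge1$. Polarization
gives $C_TC_t=-C_tC_T$, and hence
$$
(I+C_t)\ker C_T=\ker C_T\supset\im C_T .
$$
So the submanifold $\varphi(M\times\C^l)$ is tangent at each of its
points to the fixed space $E$ of Lemma 2. Therefore $X$ contains the
$(l+\rho)$-plane $\varphi(y_0,0)+E$, which contains the generator. \qed

\smallskip
\textbf{5. Construction of the scrolls.}
Suppose that neither condition of Lemma 3 holds. Choose $\mu$ with
$\det(\mu\cdot B)\not\equiv0$, and work near a point $y$ where this
determinant is nonzero. Put $g=\mu\cdot f$. The vector $p=g_x$ is constant
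on generators and can replace $y$ as a local coordinate.

We use the Legendre transform $u(p,t)=p\cdot x-g(x,t)$, which is a form of
the Gauss parametrization (cf.\ \cite{DF}). We have $\nabla_pu=x$, and
$\partial u/\partial t=-g_t$ depends on $p$ only. Hence
$$
u=u_0(p)+\sum_{i=1}^l t_iu_i(p),\qquad
\nabla u_0=y,\qquad \sum_i t_i\nabla u_i=H(y)t .
$$
Put $S=\Hess u_0$ and $A_t=\sum t_i\Hess u_i$. We regard these symmetric
matrices also as bilinear forms. The matrix $S$ is invertible, and
$A_t=C_tS$.

Choose $T$, and restrict $p$ to a small ball, so that the ranks of $C_T$,
$C_T^2$ and $C_T^3$ take their maximal values among all pairs $(p,T)$.
This excludes only a nowhere dense set of generators. Write
$$
A=A_T,\qquad R=S^{-1}A=S^{-1}C_TS,\qquad \rho=\rank A\le r-1.
$$
The operator $R$ is nilpotent and self-adjoint with respect to $S$, and
$R^2\ne0$. Therefore
$$
\mathcal N=\ker R\cap\im R^2=R^2(\ker R^3)
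$$
is a holomorphic distribution of constant positive rank.

Let $\varepsilon$ be an indeterminate, and let $\equiv$ denote congruence
modulo $\varepsilon^3$. For $a\in\ker R^3$, the polynomial
\begin{equation}\label{jet}
\nu(\varepsilon)=R^2a-\varepsilon Ra+\varepsilon^2a
\end{equation}
satisfies $(A+\varepsilon S)\nu(\varepsilon)\equiv0$. Conversely, the
constant term of any solution of this congruence belongs to $\mathcal N$.

\begin{lemma}
The distribution $\mathcal N$ is integrable, and its leaves are open parts
of affine subspaces.
\end{lemma}

{\sf Proof.} The matrix $G=A+\varepsilon S$ is a Hessian, so its
derivative $G'$ with respect to $p$ is a symmetric trilinear form. Extend
two local sections of $\mathcal N$ by \eqref{jet} to holomorphic fields
$\nu,\nu'$ with $G\nu\equiv G\nu'\equiv0$. For any direction $e$,
$$
G'(e,\nu,\cdot)+G\,\partial_e\nu\equiv0 .
$$
Pairing with $\nu'$ gives $G'(e,\nu,\nu')\equiv0$ for all $e$. Now take
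$e=\nu'$, extending $\partial_e$ linearly over $\C[\varepsilon]$. We get
$G\,\partial_{\nu'}\nu\equiv0$, so the constant term of
$\partial_{\nu'}\nu$ lies in $\mathcal N$. Thus the derivative of one
section of $\mathcal N$ along another is again a section of $\mathcal N$,
which is the assertion. \qed

\begin{lemma}
At any point $p$, let $\nu\in\mathcal N$ and $t\in\C^l$. Then
$S(\nu,\nu)=A_t(\nu,\nu)=0$. Moreover, $(S+A_t)\nu=Ae$ for some vector
$e$, and every such $e$ satisfies $A(e,e)=0$.
\end{lemma}

{\sf Proof.} Write $\nu=R^2a$ with $R^3a=0$. Then
$S(\nu,\nu)=S(Ra,R\nu)=0$.

For small $\tau$ put $R_\tau=S^{-1}(A+\tau A_t)$. By the choice of $T$,
the dimension of $\ker R_\tau^3$ is constant, so $a$ extends to a
holomorphic family $a_\tau\in\ker R_\tau^3$. Formula \eqref{jet} gives
polynomials $\nu_\tau(\varepsilon)$ with
$(A+\tau A_t+\varepsilon S)\nu_\tau(\varepsilon)\equiv0$. Pairing with
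$\nu_0(\varepsilon)$ and dividing by $\tau$, we obtain
$A_t(\nu_\tau(\varepsilon),\nu_0(\varepsilon))\equiv0$. Let $\dot\nu$ be
the derivative of $\nu_\tau(0)$ at $\tau=0$. The coefficients of $1$,
$\varepsilon$ and $\tau$ in the last congruence give
$$
A_t(\nu,\nu)=A_t(\nu,Ra)=A_t(\nu,\dot\nu)=0 .
$$
In addition, $A\dot\nu=-A_t\nu$ and $S\nu=ARa$. Hence $e=Ra-\dot\nu$
satisfies $Ae=(S+A_t)\nu$, and
$$
A(e,e)=(S+A_t)(\nu,e)=S(\nu,Ra)-S(\nu,\dot\nu).
$$
Here $S(\nu,Ra)=A(\nu,a)=0$ and
$S(\nu,\dot\nu)=A(Ra,\dot\nu)=-A_t(Ra,\nu)=0$. Finally, adding to $e$ a
vector of $\ker A$ does not change $A(e,e)$. \qed

\smallskip
By Lemma 4, we can choose locally a nowhere vanishing section $\nu(p)$ of
$\mathcal N$ which is constant on each leaf. Then
$\nu(p+s\nu(p))=\nu(p)$ for small $s$.

\begin{lemma}
For each $p$, the generators with parameters $p+s\nu(p)$ are rulings of a
rational normal scroll in $X$ of dimension $l+1$ and degree at most
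$\rho/2$.
\end{lemma}

{\sf Proof.} Let $J$ be the Jacobian matrix of $\nu$ at $p$, and let $J^*$
be its transpose. By Lemma 5, each $u_i$, $0\le i\le l$, is affine on the
integral lines of $\nu$:
$$
u_i(p+s\nu(p))=u_i(p)+s\,\nabla u_i(p)\cdot\nu(p).
$$
Differentiating with respect to $p$, we find
\begin{equation}\label{grad}
\nabla u_i(p+s\nu)=\nabla u_i(p)+s(I+sJ^*)^{-1}(\Hess u_i)\,\nu .
\end{equation}
From now on $S$, $A$, $A_t$ and $\nu$ are evaluated at $p$ unless another
point is indicated. Put $b_t=(S+A_t)\nu$. By \eqref{grad}, the projection
to the $(x,t)$-space of the generator with parameter $p+s\nu$ is given by
\begin{equation}\label{xst}
x(s,t)=x(0,t)+s(I+sJ^*)^{-1}b_t .
\end{equation}
Let $W$ be the span of all the vectors $(J^*)^kb_t$, $k\ge0$, $t\in\C^l$,
and let $d=\dim W$. Since $b_0=S\nu\ne0$, we have $d\ge1$.

\emph{The bound for $d$.} Since $A\nu=0$, formula \eqref{grad} shows that
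$\sum T_i\nabla u_i$ takes the same value at $p+s\nu(p)$ and at $p$.
Differentiating with respect to $p$ gives $A(p+s\nu)(I+sJ)=A$. As
$A(p+s\nu)$ is symmetric, $AJ=J^*A$.

By Lemma 5, we can write $b_t=Ae_t$ with $e_t$ affine in $t$.
Differentiating \eqref{xst} with respect to $s$, we obtain
$$
(S+A_t)(p+s\nu)\,\nu=(I+sJ^*)^{-2}Ae_t=A(p+s\nu)\,(I+sJ)^{-1}e_t .
$$
Lemma 5, applied at the point $p+s\nu$, now gives
$$
A\bigl((I+sJ)^{-3}e_t,\,e_t\bigr)=0 .
$$
Hence $A(J^ke_t,e_t)=0$ for all $k$ and $t$. The forms $AJ^k$ are
symmetric, so $A(J^ke_t,e_{t'})=0$ for all $t,t'$. Thus the span of the
vectors $J^ke_t$ is totally isotropic for the form $A$, which has rank
$\rho$. The image of this span under $A$ is $W$. Therefore $d\le\rho/2$.

\emph{The scroll.} Since $x(0,t)$ is affine in $t$, the vectors
$\xi=x-x(0,t)$ and $t$ are affine coordinates in the $(x,t)$-space.
Equation \eqref{xst} says that $\xi\in W$ and $\xi=s(b_t-J^*\xi)$. So our
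generators project into the locus in $W\times\C^l$ where the $2\times d$
matrix with rows
$$
\xi,\qquad b_t-J^*\xi
$$
has rank at most one.

After homogenization this matrix is $1$-generic. Indeed, let a linear
form $\lambda$ on $W$ annihilate
$\alpha\xi+\beta(b_t-J^*\xi)$ identically, where
$(\alpha,\beta)\ne(0,0)$. If $\beta=0$, then $\lambda=0$. If $\beta\ne0$,
then $\lambda(b_t)=0$ for all $t$ and
$\lambda\circ J^*=(\alpha/\beta)\lambda$, so again $\lambda=0$. The locus
is therefore a scroll of dimension $l+1$ and degree $d$. The planes
\eqref{xst} are among its rulings and fill an open part of it.

\emph{Return to $X$.} The curve $y(s)=\nabla u_0(p+s\nu)$ has tangent
vectors in $S\mathcal N\subset\ker C_T\cap\im C_T$. Hence it lies in the
fiber $M$ of Lemma 2, and the curve $\varphi(y(s),0)$ is tangent to the
fixed space $E$. The directions of the generators along this curve also
belong to $E$. So all our generators lie in the plane
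$\varphi(y(0),0)+E$, on which the projection to the $(x,t)$-space is
injective. They therefore fill an open part of an affinely equivalent
scroll in $A^N(\C)$. As $X$ is closed, it contains this scroll. \qed

\smallskip
\textbf{6. Proofs of Theorems 1 and 2.}

{\sf Proof of Theorem 1.} (a) Place the given point at the origin, and
suppose that $X$ is not a cylinder. By Lemma 1, there are points
$y_k\to0$ and nilpotent symmetrizers of $B(y_k)$ of norm one. A
subsequence converges to a nonzero nilpotent symmetrizer of $B(0)$,
contrary to the hypothesis.

(b) Powers of a symmetrizer are symmetrizers, so $B$ has a symmetrizer
$C\ne0$ with $C^2=0$. For $(x,t)\in\C^r\times\C^l$ put
$$
f(x,t)=\tfrac12B(x-t_1Cx,\,x).
$$
Then $f_x=B(x-t_1Cx,\cdot)$ and $f_{t_1}=-\frac12B(Cx,x)$. Both have zero
derivative along the vector field $Cx+\partial/\partial t_1$. Hence this
field and $\partial/\partial t_2,\dots,\partial/\partial t_l$ lie in the
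kernel of the Hessian of $f$. On the complementary $x$-space,
$$
f_{xx}(v,w)=B\bigl(v-\tfrac12t_1Cv,\;w-\tfrac12t_1Cw\bigr),
$$
which is equivalent to $B$. So the graph has constant rank $r$ and the
required second fundamental form. Its generators are not parallel,
because $Cx$ is not constant. \qed

\smallskip
{\sf Proof of Corollary 1.} In case (i), choose a basis $B',B''$ of the
pencil with $B'$ nondegenerate. A symmetrizer commutes with
$(B')^{-1}B''$, which has distinct eigenvalues. So it is diagonalizable,
and it vanishes if it is nilpotent.

For (ii), suppose that $C$ is a symmetrizer with $C^2=0$ and of rank
$k\ge1$. Consider the scalar symmetric forms $b$ for which $C$ is
self-adjoint. The map $b\mapsto b(C\cdot,\cdot)$ sends them to symmetric
forms on $V/\ker C$, and its kernel consists of the forms on $V/\im C$.
Hence
$$
m\le\binom{k+1}2+\binom{r-k+1}2\le\binom r2+1 .
$$
Equality holds for the system spanned by $x_1x_r$ and all quadratic forms
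in $x_2,\dots,x_r$, which has the symmetrizer
$x\mapsto(x_r,0,\dots,0)$. By Theorem 1(b), the bound is sharp.

Finally, let $m=2$ and suppose that (i) fails. Then there are a basis
$B',B''$ of the pencil and a vector $v\ne0$ with $B''(v,\cdot)=0$ and
$B'(v,v)=0$. For a singular pencil, take $B''$ of maximal rank and argue
as in Lemma 3(i). For a regular pencil, take $B''$ at a multiple root of
the determinant. If $B''$ has corank one, the derivative of the
determinant at this root is a nonzero multiple of $B'(v,v)$; otherwise
$\ker B''$ contains a $B'$-isotropic vector. In each case
$w\mapsto B'(v,w)v$ is a nonzero nilpotent symmetrizer. \qed

\smallskip
{\sf Proof of Theorem 2.} Choose the coordinates of Section 3 at any
regular point. If one of the conditions of Lemma 3 holds, we obtain
scrolls of degree one. Otherwise Lemma 6 gives scrolls of degree at most
$\rho/2\le(r-1)/2$. In both cases the conclusion holds on an open set
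having the chosen point in its closure. Since regular points are dense,
the theorem follows. \qed

\smallskip
{\sf Proof of Corollary 2.} If $X$ is not a cylinder, the Gauss map is a
rational map on each scroll $D$ of Theorem 2. It is nonconstant, since $D$
contains a regular point and $\dim D>l$. As $D$ is rational, a rational
curve passes through each point of a nonempty open subset, in the
classical topology, of the Gauss image. Hence this image is uniruled.
\qed

\smallskip
\textbf{7. Proof of Theorem 3.}
Let $F:\mathcal Y\to\C^q$ be a polynomial map on a vector space, and let
$\Sigma\subset\C^q$ be a smooth irreducible algebraic hypersurface. Our
examples are the smooth closed hypersurfaces
\begin{equation}\label{X}
X=\{(\eta,\xi)\in\mathcal Y\times\C^q:\ w=\xi-F(\eta)\in\Sigma\}.
\end{equation}
Use $(\eta,w)$ as parameters, and let $\mu$ be a conormal vector of
$\Sigma$ at $w$. The second fundamental form of $X$ is the direct sum of
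$\Hess(\mu\cdot F)$ and the second fundamental form of $\Sigma$. Suppose
that the latter is nondegenerate. Then the Gauss map of $X$ has rank
$\rank\Hess(\mu\cdot F)+q-1$. At a regular point, the generator lies in
the fiber $w=\mathrm{const}$ and has direction $\ker\Hess(\mu\cdot F)$.
Each such fiber is a translate of the graph of $F$.

We obtain $F$ from one of three quadratic maps $P:\mathcal Y\to\C^k$. We
write $P(\cdot,\cdot)$ for the polarization of $P$, and $K_\mu$ for the
kernel of the quadratic form $\mu\cdot P$. In each case $P$ vanishes on
$K_\mu$, and we record a number $\delta$ such that
\begin{equation}\label{delta}
\dim P(v,K_\mu)\ge\delta\qquad\text{for all } v\notin K_\mu .
\end{equation}

\smallskip
(A) Let $\mathcal Y$ be the space of $2\times3$ matrices, and let
$P(y)\in\C^3$ be the cross product of the rows. For $\mu\ne0$, the form
$\mu\cdot P$ has rank $4$. Its two-dimensional kernel consists of the
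matrices whose rows are multiples of $\mu$. Here $\delta=1$.

(B) Let $\mathcal Y=\Lambda^2\C^5$ be the space of skew-symmetric
$5\times5$ matrices, and let $P(y)=\frac12y\wedge y\in\C^5$ be the vector
of signed $4\times4$ Pfaffians. For $\mu\ne0$, the form
$\mu\cdot P=\frac12\mu\wedge y\wedge y$ has rank $6$ and the
four-dimensional kernel $\mu\wedge\C^5$. Here $\delta=2$, because
$\dim(v\wedge\C^4)\ge2$ for every nonzero $v\in\Lambda^2\C^4$.

(C) Let $s$ be even, and put
$$
\mathcal Y=\Lambda^{s-1}\C^{2s}\oplus\Lambda^s\C^{2s},\qquad
P(a,b)=(\tfrac12b\wedge b,\;a\wedge b)\in\C^{1+2s}.
$$
We use only conormals with nonzero first coordinate, normalized as
$\mu=(1,\mu')$ with $\mu'\in\C^{2s}$. Then
$$
\mu\cdot P=\tfrac12(b+\mu'\wedge a)\wedge(b+\mu'\wedge a),\qquad
K_\mu=\{(a,-\mu'\wedge a)\}.
$$
A vector $v\notin K_\mu$ is congruent modulo $K_\mu$ to some $(0,b)$ with
$b\ne0$. The map $a\mapsto a\wedge b$ has the same rank as its transpose
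$e\mapsto e\wedge b$ on $\C^{2s}$, whose kernel has dimension at most $s$.
So we can take $\delta=s$.

\smallskip
The graphs of $P$ in (A) and (B) are affine charts of the Grassmannian
$G(2,5)$ and of the spinor tenfold, two classical varieties with
degenerate duals (see \cite{Ein}). To lower the rank of \eqref{X}, we
project them. Put
$$
\Phi(y)=y+\sum_{i=1}^jP_i(y)E_i,\qquad
F=(P_{j+1},\dots,P_k)\circ\Phi^{-1},\qquad q=k-j,
$$
with the following choices. In (A), $j=1$ and $E_1$ is the matrix unit in
position $(1,1)$. In (B), $j=2$, $E_1=e_1\wedge e_2$ and
$E_2=e_2\wedge e_3$. In (C), $j=0$. The polynomial $P_i$ does not involve
the $i$th column of $y$, so $\Phi$ is a triangular polynomial
automorphism.

Differentiating $(\mu\cdot F)\circ\Phi=\mu\cdot(P_{j+1},\dots,P_k)$
twice, we find
\begin{equation}\label{hess}
\Hess(\mu\cdot F)(d\Phi\,\cdot,d\Phi\,\cdot)=\Hess(\tilde\mu\cdot P),
\end{equation}
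where $\tilde\mu_i=-\partial_{E_i}(\mu\cdot F)$ for $i\le j$, and the
remaining coordinates of $\tilde\mu$ are those of $\mu$. In particular,
$\tilde\mu\ne0$ if $\mu\ne0$.

The linear map
$$
\pi(y,z)=\Bigl(y+\sum_{i\le j}z_iE_i,\;z_{j+1},\dots,z_k\Bigr)
$$
sends the graph $Z$ of $P$ isomorphically onto the graph $Z'$ of $F$.

\begin{lemma}
Every irreducible subvariety $D\subset Z'$ has the same degree as its
preimage $\tilde D\subset Z$. If $\tilde D$ has dimension
$\dim K_{\tilde\mu}+1$, contains a plane lying over a translate of
$K_{\tilde\mu}$, and is smooth at some point of this plane, then
$\deg D\ge\delta+1$.
\end{lemma}

{\sf Proof.} For the first assertion, it suffices to show that the center
of the projection $\pi$ does not meet the projective closure of $Z$. In
(C) the center is empty. In (A) and (B) we have $yP(y)=0$, so the closure
satisfies the homogeneous equations $yz=0$. On $\ker\pi$ we have
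$y=-\sum_{i\le j}z_iE_i$ and $z_i=0$ for $i>j$. Then the first entry of
$yz$ is $-z_1^2$ in (A), and its second and third entries are $z_1^2$ and
$z_2^2$ in (B). So $yz=0$ forces $z=0$ and $y=0$, as required.

At the given smooth point, the tangent space of $\tilde D$ lies over
$K_{\tilde\mu}+\C v$ for some $v\notin K_{\tilde\mu}$. Modulo the tangent
space of $Z$, the second derivatives of $\tilde D$ span a space containing
$P(v,K_{\tilde\mu})$. By \eqref{delta}, $\tilde D$ has codimension at
least $\delta$ in its linear span. The degree of an irreducible variety
exceeds this codimension. \qed

\smallskip
By \eqref{hess} and the first part of Lemma 7, a generator of $X$ at
whose parameter $w$ the hypersurface $\Sigma$ is nondegenerate lifts to a
plane in $Z$ lying over a translate of $K_{\tilde\mu}$. At $\eta=0$ its
direction is $K_{(0,\mu)}$. For the hypersurfaces $\Sigma$ used below,
this space varies with $w$, so $X$ is not a cylinder.

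\smallskip
\emph{Parts {\rm (a)} and {\rm (b)}.} Take
$\Sigma=\{w_1\cdots w_q=1\}$. Its second fundamental form is proportional
to $\sum(dw_i/w_i)^2$ on the hyperplane $\sum dw_i/w_i=0$, so it is
nondegenerate everywhere. By \eqref{hess}, $X$ has constant rank. In (A)
we get $r=4+1=5$ and $l=2$, and in (B) we get $r=6+2=8$ and $l=4$.

On any plane in $X$, the $w_i$ are polynomials with product $1$, hence
constants. So the plane lies in a translate of $Z'$, and by Lemma 7 it
lifts to a plane of the same dimension in $Z$. In (A), Lemma 7 shows that
an $(l+1)$-plane cannot contain a generator. In (B), the direction of the
lifted plane projects injectively onto a linear space of decomposable
bivectors in $\Lambda^2\C^5$. Such a space lies in some $e\wedge\C^5$ or
in some $\Lambda^2\C^3$, so its dimension is at most $4=l$.

To raise $r$, append zero components to $F$ and increase $q$ accordingly.
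All coordinates of $\mu$ are nonzero, so the same argument applies. To
raise $l$, multiply $X$ by an affine space.

\smallskip
\emph{Part {\rm (c)}.} Take
$\Sigma=\{w_1^{q+1}+\dots+w_q^{q+1}=1\}$. Its second fundamental form is
nondegenerate where all $w_i\ne0$. Its projective closure is smooth with
trivial canonical bundle, so no rational curve passes through a very
general point $w$ of it (see \cite{K}).

Let $D\subset X$ be a scroll having a generator over such a point $w$ as a
ruling. Since $D$ is rational, the map $D\to\Sigma$ is constant. Thus $D$
lies in a translate of $Z'$, and $\deg D\ge\delta+1$ by Lemma 7. In (B)
this gives $\deg D\ge3$ with $r=8$. In (C) it gives $\deg D\ge s+1$, where
$s$ is an arbitrary even number. \qed

\end{document}
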